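\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs,stmaryrd,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\north}{{\textsc{n}}}
\newcommand{\south}{{\textsc{s}}}
\newcommand{\east}{{\textsc{e}}}
\newcommand{\west}{{\textsc{w}}}
\newcommand{\sI}{\mathscr I}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Arch}{\mathsf{Arch}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

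\title{A short proof of the height tails of the 2D Ising interface in critical pre-wetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the low-temperature Ising model on an $N\times N$ box, with minus boundary conditions on the floor, plus boundary conditions on the other three sides, and an external field $\lambda>0$. Ganguly and Gheissari proved that when $\lambda$ is of order $1/N$, the interface rises above height $RN^{1/3}$ at a bulk point with probability $e^{-\Theta(R^{3/2})}$, for $R=o(N^{2/9})$. We give a short proof of this theorem from classical zero-field estimates. The upper bound is a telescoping sum over a deterministic family of nested regions, and the field enters it through one crossing estimate in a rectangle. No stopping domains, enlargement couplings, regularity estimates or random walk approximations are needed. The same proof works for every $\lambda\in(0,1]$, uniformly in $N$, and shows that the tail at height $H$ is $\exp(-\Theta(\min\{\lambda^{1/2}H^{3/2},H\}))$.
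\end{abstract}

\maketitle

\section{Introduction, main results, and ideas of proof}

A locally Brownian curve that is pressed against a wall, at a small cost $\lambda$ per unit of enclosed area, settles at a distance of order $\lambda^{-1/3}$ from the wall. The model case is the Ferrari--Spohn diffusion~\cite{FS}. Its stationary density is the square of an Airy function, so it shares with the Tracy--Widom laws a right tail of the form $e^{-\Theta(R^{3/2})}$. This paper is about the appearance of that tail in the planar Ising model.

For a finite set $V\subset\Z^2$, the Ising measure with boundary condition $\eta$, inverse temperature $\beta$ and external field $\lambda$ is
\[
\mu^\eta_{\lambda,V}(\sigma)=\frac1{Z^\eta_{\lambda,V}}\exp\Big(-2\beta\sum_{\{u,v\}}\mathbf 1\{\sigma_u\ne\sigma_v\}+\lambda\sum_{v\in V}\sigma_v\Big),\qquad \sigma\in\{\pm1\}^V,
\]
where the first sum is over nearest-neighbor pairs meeting $V$, and $\sigma=\eta$ off $V$. We fix $\beta>\beta_c=\frac12\log(1+\sqrt2)$ throughout. The Dobrushin boundary condition $\pm$ is minus at negative heights and plus elsewhere. We write $\llb a,b\rrb=[a,b]\cap\Z$, $\Lambda_N=\llb0,N\rrb^2$ and $\mu^\pm_{\lambda,N}=\mu^\pm_{\lambda,\Lambda_N}$. Under this measure there is a unique open contour $\sI$, the \emph{interface}, which joins the two bottom corners of the box. It may cross the vertical line $\{x\}\times\mathbb R$ several times, and $\hgt_x^-$ and $\hgt_x^+$ denote the heights of its lowest and highest crossings.

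A positive field makes the minus layer under $\sI$ unstable, and the divergence of its thickness as $\lambda\downarrow0$ is known as \emph{critical pre-wetting}. Velenik~\cite{Vel} showed that the average thickness is $\lambda^{-1/3}$ up to logarithmic factors. Sharp tails and the Ferrari--Spohn limit were then obtained for area-tilted random walks~\cite{HV,ISV}. For the Ising model with $\lambda$ of order $1/N$, Ganguly and Gheissari~\cite{GG} proved the $e^{-\Theta(R^{3/2})}$ tail. Ioffe, Ott, Shlosman and Velenik~\cite{IOSV} proved convergence to the Ferrari--Spohn diffusion by coupling $\sI$ to a random walk. Tails with the same exponent have since been established for area-tilted line ensembles~\cite{CG,HKS} and for the level lines of the solid-on-solid model~\cite{CHKS}.

The upper bound in~\cite{GG} is built around the random interval about $x$ on which the interface stays high. Since $\sI$ is not Markovian, resampling on this interval takes considerable work. One has to round the interval to a mesh using regularity estimates, couple to enlarged domains, and bound the effect of the field on the surface tension at both global and local scales. Our purpose is to give a proof that needs none of these steps.

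\subsection{Statement of results}
The first theorem is the main result of~\cite{GG}, namely Theorem~1.1 there, with the range $R=o(N^{2/9})$ extended to macroscopic heights.

\begin{theorem}\label{thm:main}
Let $\beta>\beta_c$, $c_\lambda>0$ and $\varepsilon>0$, and put $\lambda=c_\lambda/N$. There are $c,C,\delta>0$ such that for all large $N$, all $x\in\llb\varepsilon N,(1-\varepsilon)N\rrb$ and all $0\le R\le\delta N^{2/3}$,
\[
ce^{-CR^{3/2}}\le\mu^\pm_{\lambda,N}(\hgt_x^->RN^{1/3})\le\mu^\pm_{\lambda,N}(\hgt_x^+>RN^{1/3})\le Ce^{-cR^{3/2}}.
\]
\end{theorem}

The relation between $\lambda$ and $N$ plays no role in our argument, so we prove a more general statement. For $H>0$ define a width and a rate by
\begin{equation}\label{eq:W-phi}
W(H)=\max\big\{\sqrt{H/\lambda},\,H\big\},\qquad \phi(H)=\frac{H^2}{W(H)}=\min\big\{\lambda^{1/2}H^{3/2},\,H\big\}.
\end{equation}

\begin{theorem}\label{thm:general}
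For every $\beta>\beta_c$ there are $c,C>0$ such that the following holds for all $\lambda\in(0,1]$, $N\ge1$ and $x\in\llb0,N\rrb$. For every $H>0$,
\begin{equation}\label{eq:ub}
\mu^\pm_{\lambda,N}(\hgt_x^+>H)\le Ce^{-c\phi(H)}.
\end{equation}
If $H\ge\lambda^{-1/3}$ and $\min\{x,N-x\}\ge CW(H)$, then
\begin{equation}\label{eq:lb}
\mu^\pm_{\lambda,N}(\hgt_x^->H)\ge e^{-C\phi(H)}.
\end{equation}
\end{theorem}

In particular, the mean height in the bulk is of order $\lambda^{-1/3}$, with no logarithmic correction, however slowly $\lambda$ decays with $N$. We do not revisit the multi-point estimate of~\cite{GG} or its concentration bounds for the area under $\sI$.

\subsection{Main ideas in the proof}\label{sec:ideas}
An excursion of height $H$ and width $w$ costs about $H^2/w$ in surface tension and $\lambda Hw$ in the field. For $H\le1/\lambda$ these balance at $w=W(H)$, where both equal $\phi(H)$. The proof works in rectangles of these proportions.

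\medskip\noindent\textbf{Nested regions in place of a stopping domain.}
Write $F\con S$ for the event that a path of minuses joins the floor $F$ to a set $S$. Revealing the minus cluster of a second set $S'$ gives, for any Ising measure $\mu$,
\[
\mu(F\con S)\le\mu(F\con S')+\mu(F\con S\mid\sigma_{S'}\equiv+).
\]
We apply this to a deterministic sequence of regions $S_0,S_1,\dots$ above $x$, whose widths and distances from the floor grow geometrically. The sum telescopes, and the sequence eventually leaves the box. In each term we are given a flat plus ceiling a little above the bottom of $S_k$, and much wider than $S_k$. A minus path can then reach $S_k$ in two ways. It may come from below, which has a Gaussian cost even without a field. Or it may come from the side, running for a long distance just under the ceiling.

\medskip\noindent\textbf{The effect of the field.}
To exclude the second possibility, we switch the field off except on a rectangle $B$ lying under the route of the path. If the path is present, $B$ is at least as negative as the zero-field minus phase. On the other hand, at a Gaussian cost the pluses of the ceiling surround $B$, and then $B$ is at least as positive as the plus phase. We thus only need to compare one exponential moment in the two pure phases.

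\medskip\noindent\textbf{Lower bounds.}
The Gaussian cost of surrounding a rectangle also yields~\eqref{eq:lb}. We obtain it from a single application of the Cauchy--Schwarz inequality, which compares a level interface with a sloped one.

\medskip
Several of these ideas have precedents. Exposing a cluster to create a monotone boundary condition is classical; see~\cite{BHK} for inequalities conditional on a non-connection, and~\cite{MT,LMST,GG} for its use with Ising interfaces. Interfaces are pushed down in stages in~\cite{CLMST}, and by an induction over geometrically shrinking intervals in~\cite{CHKS}, which is the closest in spirit to our sum. Weighing a gain in the field against the cost of a test interface goes back to~\cite{Vel,HV}. The use of surface-order large deviations on square tiles, and the passage from a zero-field lower bound to~\eqref{eq:lb}, follow~\cite{GG}. The Cauchy--Schwarz step is an instance of reflection positivity~\cite{FILS}.

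\subsection{Organization of the paper}
Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:shield} proves the inequality displayed above and two crossing estimates. Section~\ref{sec:field} treats the field, and Section~\ref{sec:tail} proves the theorems. The proof of the zero-field Gaussian lower bound is deferred to Section~\ref{sec:gauss}.

\section{The Ising interface and zero-field preliminaries}\label{sec:prelim}

\subsection{Monotonicity}
We use freely the domain Markov property and the following consequences of the FKG inequality; see~\cite[Chapter~3]{FV}. The measure $\mu^\eta_{\lambda,V}$ increases stochastically if we raise $\eta$, raise the field at any site, or condition further spins to be plus. At zero field, a measure with all-plus boundary condition dominates the infinite-volume plus phase $\mu^+_\infty$, and one with all-minus boundary condition is dominated by the minus phase $\mu^-_\infty$. We write $\mu(f)$ for expectations, and $m_\star=\mu_\infty^+(\sigma_0)>0$.

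The \emph{width} and \emph{height} of a rectangle $Q\subset\Z^2$ are its numbers of columns and rows. Its top row, bottom row, rightmost column and leftmost column are $\partial_\north Q$, $\partial_\south Q$, $\partial_\east Q$ and $\partial_\west Q$. These are subsets of $Q$, and several subscripts indicate a union. We say that $Q$ has a \emph{plus ceiling} if the spins directly above $\partial_\north Q$ are fixed to be plus. Two zero-field measures on $Q$ will recur:
\begin{itemize}
\item $\nu_Q$ has minus boundary condition below $Q$ and plus on the other three sides;
\item $\bar\nu_Q$ has a plus ceiling and minus boundary condition on the other three sides.
\end{itemize}
They are exchanged by rotating $Q$ through $\pi$ and flipping all spins.

\subsection{Paths and the interface}\label{sec:paths}
Contours are formed from the dual edges that separate opposite spins. As in~\cite{GG}, where four such edges meet, the south edge is joined to the east edge and the north edge to the west edge. The matching notion of connectivity for sites is the following. Two sites are \emph{adjacent} if they are nearest neighbors or differ by $\pm(1,1)$. A \emph{minus path} is a sequence of one or more minus sites, each adjacent to the next, and plus paths are defined in the same way.

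This adjacency is that of the triangular lattice. It is planar and invariant under rotation through $\pi$. In particular, a left-right crossing of a rectangle by one sign excludes a top-bottom crossing by the other. Paths of constant sign do not cross contours. Moreover, the sites bordering an interface on one side form a minus path starting from the minus boundary, and those on the other side form a plus path starting from the plus boundary.

For $X,Y\subset V$, let $\cC_X$ be the set of sites joined to $X$ by a minus path in $V$. We write $X\con Y$ if $\cC_X\cap Y\neq\emptyset$, adding ``in $V$'' when the domain needs to be named. This is a decreasing event. In a rectangle $Q$, let $\Up_h$ be the event that a minus path joins $\partial_\south Q$ to the $h$-th row from the bottom.

\subsection{Zero-field inputs}
Here and below, $c$ and $C$ are positive constants that depend only on $\beta$ and may change from line to line.

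The first input is the Gaussian upper bound of Lubetzky, Martinelli, Sly and Toninelli~\cite[Proposition~4.4 and Theorem~5.3]{LMST}. If $Q$ has width $w$ and $1\le h\le w$, then under $\nu_Q$ the interface rises $h$ above its endpoints with probability at most $Ce^{-ch^2/w}$. By monotonicity no assumption on the height of $Q$ is needed. Hence
\begin{equation}\label{eq:gauss-ub}
\nu_Q(\Up_h)\le Ce^{-ch^2/w}.
\end{equation}

The second is the surface-order large deviation bound of~\cite{Sch,CCS}: for an $h\times h$ square $B$,
\begin{equation}\label{eq:ld}
\mu^-_\infty\Big(\sum_{v\in B}\sigma_v>0\Big)\le Ce^{-ch}.
\end{equation}

\subsection{The dual two-point function}\label{sec:dual}
The remaining inputs are used only in Section~\ref{sec:gauss}. Let $\tanh\beta^*=e^{-2\beta}$, and let $\Delta$ be a rectangle or an infinite strip in the dual lattice, or the whole dual lattice. Write $G_\Delta(u,v)$ for the two-point function of the free zero-field model on $\Delta$ at inverse temperature $\beta^*$. We drop the subscript for the whole lattice. By the GKS inequalities, $G_\Delta$ increases with $\Delta$, and $G_\Delta(u,v)\ge G_\Delta(u,z)G_\Delta(z,v)$.

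The random-line representation~\cite{PV97,PV99} gives weights $q_\Delta(\gamma)\ge0$ to the open contours $\gamma$ in $\Delta$, such that
\begin{equation}\label{eq:rl}
\sum_{\gamma:u\to v}q_\Delta(\gamma)=G_\Delta(u,v),\qquad q(\gamma)\le q_\Delta(\gamma),\qquad \sum_{\gamma:u\to v,\ \gamma\ni z}q_\Delta(\gamma)\le G(u,z)G(z,v).
\end{equation}
Suppose a boundary condition $\eta$ on a rectangle $Q$ changes sign at exactly two dual vertices $a,b$, and let $Q^*$ be the dual rectangle surrounding $Q$. Then
\begin{equation}\label{eq:duality}
\frac{Z^\eta_{0,Q}}{Z^+_{0,Q}}=G_{Q^*}(a,b),\qquad \mu^\eta_{0,Q}(\sI=\gamma)=\frac{q_{Q^*}(\gamma)}{G_{Q^*}(a,b)}.
\end{equation}

Finally, by~\cite[Theorems~A and~B]{CIV} and the remarks following them,
\begin{equation}\label{eq:oz}
c\le(1+|u-v|)^{1/2}\,e^{\tau(v-u)}\,G(u,v)\le C.
\end{equation}
Here the surface tension $\tau$ is a norm which is smooth away from the origin, has the symmetries of the lattice, and obeys the sharp triangle inequality $\tau(u)+\tau(v)-\tau(u+v)\ge c(|u|+|v|-|u+v|)$. Combining this inequality with~\eqref{eq:oz} gives
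\begin{equation}\label{eq:detour}
\frac{G(u,z)G(z,v)}{G(u,v)}\le\frac{C\exp\big(-c(|z-u|+|z-v|-|u-v|)\big)}{(1+\min\{|z-u|,|z-v|\})^{1/2}}.
\end{equation}

\section{A shielding inequality and a priori crossing estimates}\label{sec:shield}

\subsection{Shielding}
The next lemma is our substitute for a Markov property of the interface.

\begin{lemma}\label{lem:shield}
Let $\mu=\mu^\eta_{\lambda,V}$ and $X,S\subset V$. If $f$ is a decreasing function of $\sigma$ that is determined by $\cC_X$, then
\begin{equation}\label{eq:shield}
\mu(f\mid X\ncon S)\le\mu(f\mid\sigma_S\equiv+).
\end{equation}
In particular, for every $Y\subset V$,
\begin{equation}\label{eq:telescope}
\mu(X\con Y)\le\mu(X\con S)+\mu(X\con Y\mid\sigma_S\equiv+).
\end{equation}
\end{lemma}

Every function of the spins in $X$ is determined by $\cC_X$. The lemma also holds with the two signs exchanged and $f$ increasing.

\begin{proof}
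The event $X\ncon S$ is the disjoint union of the events $\{\cC_S=U\}$ over the possible values $U$ of $\cC_S$ that miss $X$. Fix such a $U$, and let $P$ consist of the sites of $V\setminus U$ that belong to $S$ or are adjacent to $U$. Then $\{\cC_S=U\}=\{\sigma_U\equiv-,\ \sigma_P\equiv+\}$. The set $P$ separates $U$ from the rest of $V$. So changing the spins of $U$ to plus affects neither $\cC_X$ nor the conditional law of the remaining spins. Since $S\subset U\cup P$, monotonicity gives
\[
\mu(f\mid\cC_S=U)=\mu(f\mid\sigma_{U\cup P}\equiv+)\le\mu(f\mid\sigma_S\equiv+).
\]
Averaging over $U$ proves~\eqref{eq:shield}. For~\eqref{eq:telescope}, take $f=\mathbf 1\{X\con Y\}$.
\end{proof}

\begin{corollary}\label{cor:below}
Let $Q$ be a rectangle of width $w$, let $\eta$ be any boundary condition with a plus ceiling, and let $\lambda\ge0$. If $1\le h\le w$ and $X\subset Q$ misses the lowest $h$ rows of $Q$, then
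\[
\mu^\eta_{\lambda,Q}\big(X\con\partial_\south Q\bigm| X\ncon\partial_{\east,\west}Q\big)\le Ce^{-ch^2/w}.
\]
\end{corollary}

\begin{proof}
By~\eqref{eq:shield}, the left side is at most the probability of $\Up_h$ given that $\partial_{\east,\west}Q$ is all plus. This conditional measure dominates $\nu_Q$, so~\eqref{eq:gauss-ub} applies.
\end{proof}

The bound is uniform in $\eta$. By averaging, it also holds for a rectangle $Q$ with a plus ceiling inside a larger domain, with both connections taken in $Q$.

\subsection{The cost of an arch at zero field}
We need the following converse to~\eqref{eq:gauss-ub}, which is proved in Section~\ref{sec:gauss}.

\begin{proposition}\label{prop:gauss-lb}
There are positive integers $D_0,K_0$, depending only on $\beta$, with the following property. Let $h,\ell$ be positive integers with $K_0\sqrt\ell\le h\le\ell/K_0$. If $Q$ has width at least $2\ell+1$ and height at least $D_0h$, then
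\[
\nu_Q(\Up_h)\ge e^{-Ch^2/\ell}.
\]
\end{proposition}

Set $D=4D_0$. We will work with pairs of positive integers $(h,w)$ satisfying
\begin{equation}\label{eq:adm}
Kh\le w\le h^2/K
\end{equation}
for a large constant $K$.

\begin{definition}
An \emph{$(h,w)$-block} is a rectangle $Q$ of width $3w$ and height $Dh$. Its \emph{core} $X$ is the intersection of its middle $w$ columns with its top $3h$ rows; see Figure~\ref{fig}. We let $\Arch$ be the event $\{X\ncon\partial_{\east,\south,\west}Q\text{ in }Q\}$.
\end{definition}

\begin{figure}
\centering
\begin{tikzpicture}[scale=.92,font=\small]
\fill[gray!15] (2,1.5) rectangle (4,3);
\fill[gray!45] (2,1.5) rectangle (4,2);
\draw[blue,thick] (0,3)--(0,0)--(6,0)--(6,3);
\draw[red,very thick] (0,3)--(6,3);
\draw[dotted] (2,0)--(2,3) (4,0)--(4,3);
\draw[dashed] (0,1)--(6,1);
\draw[red,thick] plot[smooth] coordinates {(1,3) (1.3,2.4) (.8,1.7) (1.1,1)};
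\draw[red,thick] plot[smooth] coordinates {(5,3) (4.7,2.3) (5.2,1.6) (4.9,1)};
\node at (3,2.5) {$X$};
\node at (3,1.75) {$B$};
\draw[<->] (-.2,1)--(-.2,3) node[midway,left] {$4h$};
\draw[<->] (2,-.2)--(4,-.2) node[midway,below] {$w$};
\begin{scope}[xshift=7.8cm]
\fill[red!15] (0,2.2) rectangle (6,3);
\fill[gray!35] (1.8,1.6) rectangle (4.2,2.2);
\draw[red,very thick] (0,2.2)--(6,2.2);
\draw[dashed] (0,2.2)--(0,1)--(6,1)--(6,2.2);
\draw[blue,very thick] (-.4,0)--(6.4,0);
\node at (3,2.6) {$S_{k+1}$};
\node at (3,1.88) {$X_k$};
\node at (.6,1.35) {$Q_k$};
\node[below] at (3,0) {$F$};
\node[right] at (6,2.2) {$H_{k+1}$};
\node[right] at (6,1.6) {$H_k$};
\draw[<->] (4.2,.8)--(6,.8) node[midway,below] {$3w_k$};
\end{scope}
\end{tikzpicture}
\caption{Left: a block under a plus ceiling, its core $X$ (shaded), the set $B\subset X$ of Section~\ref{sec:field}, and the two plus paths of Lemma~\ref{lem:arch}. Right: one term of the telescoping sum in Section~\ref{sec:tail}.}\label{fig}
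\end{figure}

\begin{lemma}\label{lem:arch}
There is $C_1=C_1(\beta)$ such that for all large $K$ and all $(h,w)$ satisfying~\eqref{eq:adm}, every $(h,w)$-block $Q$ has
\[
\bar\nu_Q(\Arch)\ge e^{-C_1h^2/w}.
\]
\end{lemma}

\begin{proof}
Let $Q'$ consist of the top $4h$ rows of $Q$, and let $Q_\west,Q_\east$ be the left and right thirds of $Q$. Consider the increasing event that $Q_\west\cap Q'$ and $Q_\east\cap Q'$ both have top-bottom plus crossings. Conditioning the middle third to be minus lowers its probability and leaves the product measure $\bar\nu_{Q_\west}\otimes\bar\nu_{Q_\east}$. Apply Proposition~\ref{prop:gauss-lb}, rotated and flipped, with $4h$ in place of $h$ and $\ell=\lfloor(w-1)/2\rfloor$. It shows that the event has probability at least $e^{-Ch^2/w}$.

The two crossings force $X\ncon\partial_{\east,\west}Q'$ in $Q'$, so this event too has probability at least $e^{-Ch^2/w}$. Given it, Corollary~\ref{cor:below} shows that $X\ncon\partial_\south Q'$ in $Q'$ with probability at least $1-Ce^{-cK}\ge\frac12$. Together these two events imply $\Arch$.
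\end{proof}

\section{Local effect of the external field}\label{sec:field}

The following estimate is the only place where the upper bound uses the positivity of the field.

\begin{proposition}\label{prop:field}
If $K=K(\beta)$ is large enough, the following holds. Let $(h,w)$ satisfy~\eqref{eq:adm} and let $\lambda\ge Kh/w^2$. Let $Q$ be an $(h,w)$-block, and let $A$ be the event that its top $2h$ rows contain a left-right minus crossing. Then for every boundary condition $\eta$ with a plus ceiling,
\[
\mu^\eta_{\lambda,Q}(A)\le2e^{-h^2/w}.
\]
\end{proposition}

\begin{proof}
Let $B$ be a union of $\lfloor w/h\rfloor$ disjoint $h\times h$ squares in the lowest $h$ rows of the core, and let $M=\sum_{v\in B}\sigma_v$. Put
\[
s=\frac{h^2}w,\qquad \alpha=\frac{2(C_1+1)}{m_\star},\qquad t=\frac{\alpha h}{w^2},\qquad\text{so that}\qquad \frac{\alpha s}2\le t|B|\le\alpha s.
\]
Take $K\ge\alpha$, so that $t\le\lambda$. As $A$ is decreasing, we may lower the field to $t$ on $B$ and to $0$ elsewhere, and lower $\eta$ to the boundary condition of $\bar\nu_Q$. This gives
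\begin{equation}\label{eq:ratio}
\mu^\eta_{\lambda,Q}(A)\le\frac{\bar\nu_Q(e^{tM}\mathbf 1_A)}{\bar\nu_Q(e^{tM})}.
\end{equation}

\smallskip\noindent\textbf{The denominator.}
Apply~\eqref{eq:shield} to $f=-e^{tM}$, with $X$ the core and $S=\partial_{\east,\south,\west}Q$. Once $S$ is plus, the rest of $Q$ has an all-plus boundary condition. By monotonicity and Jensen's inequality,
\[
\bar\nu_Q(e^{tM}\mid\Arch)\ge\mu^+_\infty(e^{tM})\ge e^{m_\star t|B|}\ge e^{(C_1+1)s}.
\]
Lemma~\ref{lem:arch} now shows that the denominator in~\eqref{eq:ratio} is at least $e^s$.

\smallskip\noindent\textbf{The numerator.}
The set $B$ lies below the top $2h$ rows, so on $A$ no plus path in $Q$ joins $B$ to $\partial_\north Q$. Apply~\eqref{eq:shield} with the signs exchanged to $f=e^{tM}$ and these two sets. Once $\partial_\north Q$ is minus, the rest of $Q$ has an all-minus boundary condition. If $M>0$, then one of the squares has positive magnetization. So by~\eqref{eq:ld},
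\[
\bar\nu_Q(e^{tM}\mathbf 1_A)\le\mu^-_\infty(e^{tM})\le1+e^{t|B|}\mu_\infty^-(M>0)\le1+C\,\frac wh\,e^{\alpha s-ch}.
\]
By~\eqref{eq:adm} we have $s\le h/K$, $w/h\le h$ and $h\ge K^2$. The right side is therefore at most $2$ when $K$ is large.
\end{proof}

From now on $K\ge1$ is fixed so that Lemma~\ref{lem:arch} and Proposition~\ref{prop:field} hold.

\section{Right tail of the height}\label{sec:tail}

We will use the following properties of the functions in~\eqref{eq:W-phi}: for $\theta\ge1$,
\begin{equation}\label{eq:scaling}
\theta^{1/2}W(H)\le W(\theta H)\le\theta W(H),\qquad \theta\phi(H)\le\phi(\theta H)\le\theta^{3/2}\phi(H).
\end{equation}

\subsection{Proof of the upper bound in Theorem~\ref{thm:general}}
By adjusting $C$ in~\eqref{eq:ub}, we may assume that $\phi(H)$, and hence $H$, exceeds a large constant depending on $\beta$.

\smallskip\noindent\textbf{The scales.}
Start from $H_0=\lfloor H\rfloor$ and $L_0=0$, and define
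\[
h_k=\lfloor H_k/D\rfloor,\qquad w_k=\lceil KW(H_k)\rceil,\qquad H_{k+1}=H_k+h_k,\qquad L_{k+1}=L_k+3w_k.
\]
Then $H_{k+1}\ge\theta H_k$ with $\theta=1+\frac1{2D}$. By~\eqref{eq:scaling}, both $W(H_k)$ and $\phi(H_k)$ grow at least geometrically, whence
\begin{equation}\label{eq:growth}
L_{k+1}\le Cw_k,\qquad h_k^2/w_k\ge c\,\phi(H_k)\ge c\,\theta^k\phi(H).
\end{equation}
In particular $h_k^2/w_k\ge K$. The definition of $w_k$ also gives $w_k\ge Kh_k$ and $\lambda w_k^2\ge Kh_k$. So Proposition~\ref{prop:field} applies to every pair $(h_k,w_k)$.

\smallskip\noindent\textbf{The telescoping sum.}
Choose $m\ge1$ with $H_m>N$, and let
\[
V=\llb-L_m,N+L_m\rrb\times\llb0,H_m-1\rrb,\qquad \mu=\mu^\pm_{\lambda,V},\qquad F=\partial_\south V.
\]
For $0\le k\le m$ define
\[
S_k=\{(i,j)\in V:\ |i-x|\le L_k,\ j\ge H_k\},
\]
and note that $S_m=\emptyset$. If $\hgt_x^+>H$, then the minus path bordering $\sI$ joins $F$ to $S_0$. Also, $\mu^\pm_{\lambda,N}$ is $\mu$ conditioned to be plus on $V\setminus\Lambda_N$. Monotonicity and repeated use of~\eqref{eq:telescope} give
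\begin{equation}\label{eq:sum}
\mu^\pm_{\lambda,N}(\hgt_x^+>H)\le\mu(F\con S_0)\le\sum_{k=0}^{m-1}\mu_k(F\con S_k),\qquad \mu_k:=\mu(\,\cdot\mid\sigma_{S_{k+1}}\equiv+).
\end{equation}

\smallskip\noindent\textbf{A single term.}
Fix $k<m$ and, as in Figure~\ref{fig}, let
\[
Q_k=\llb x-L_{k+1},x+L_{k+1}\rrb\times\llb H_k-h_k,H_{k+1}-1\rrb,\qquad X_k=S_k\cap Q_k.
\]
Under $\mu_k$, the rectangle $Q_k$ has a plus ceiling and every minus site of $S_k$ lies in $X_k$. A minus path from $S_k$ to $F$ must therefore meet $\partial_{\east,\south,\west}Q_k$ before leaving $Q_k$. With the connections on the right taken in $Q_k$,
\[
\mu_k(F\con S_k)\le\mu_k(X_k\con\partial_{\east,\west}Q_k)+\mu_k\big(X_k\con\partial_\south Q_k\bigm|X_k\ncon\partial_{\east,\west}Q_k\big).
\]
The set $X_k$ misses the lowest $h_k$ rows of $Q_k$. By Corollary~\ref{cor:below} and~\eqref{eq:growth}, the second term is at most $Ce^{-ch_k^2/w_k}$.

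The event in the first term requires a left-right minus crossing of either the leftmost or the rightmost $3w_k$ columns of $Q_k$. Each of these two regions forms the top $2h_k$ rows of an $(h_k,w_k)$-block. That block has a plus ceiling, and it lies in $V\setminus S_{k+1}$ because $Dh_k\le H_k$. Conditioning on the spins outside the block and applying Proposition~\ref{prop:field}, we bound the first term by $4e^{-h_k^2/w_k}$.

By~\eqref{eq:growth}, the sum in~\eqref{eq:sum} is thus at most $\sum_{k\ge0}Ce^{-c\theta^k\phi(H)}\le Ce^{-c\phi(H)}$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:general}}\label{sec:lb}
Since $H\ge\lambda^{-1/3}\ge1$, we have $\phi(H)\ge1$.

Suppose first that $\lambda H\le1$, so that $\lambda HW(H)=\phi(H)$. Take $h=\lceil2K^2H\rceil$ and $w=\lceil KW(h)\rceil$. By~\eqref{eq:scaling}, this pair satisfies~\eqref{eq:adm}, and
\[
h\le w\le CW(H),\qquad h^2/w\le C\phi(H),\qquad\lambda hw\le C\phi(H).
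\]
By the assumption on $x$, there is an $(h,w)$-block $Q\subset\Lambda_N$ that rests on the floor and has column $x$ in its middle third. Let $\Arch'$ be the image of $\Arch$ under rotating $Q$ through $\pi$ and flipping all spins. On this decreasing event, no plus path joins $\{x\}\times\llb0,3h-1\rrb$ to the plus boundary of $\Lambda_N$. Every edge of $\sI$ borders a site that is joined to that boundary by a plus path. Hence $\hgt_x^-\ge3h-\frac12>H$.

We now fix the spins of $\Lambda_N\setminus Q$ to be plus and remove the field, at a cost of at most $e^{-2\lambda|Q|}$. Lemma~\ref{lem:arch} gives
\[
\mu^\pm_{\lambda,N}(\hgt_x^->H)\ge\mu^\pm_{\lambda,Q}(\Arch')\ge e^{-2\lambda|Q|}\nu_Q(\Arch')\ge e^{-6D\lambda hw-C_1h^2/w}\ge e^{-C\phi(H)}.
\]

If instead $\lambda H>1$, then $\phi(H)=H$. Since $\lambda\le1$, each spin is minus with probability at least $c$, whatever the other spins are. So with probability at least $e^{-CH}$ all of $\{x\}\times\llb0,\lceil H\rceil\rrb$ is minus, and then $\hgt_x^->H$. \qed

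\subsection{Proof of Theorem~\ref{thm:main}}
Let $N\ge c_\lambda$ and $H=RN^{1/3}$, where $0<R\le\delta N^{2/3}$ and $\delta\le1/c_\lambda$. Then $\lambda H\le1$, so
\[
\phi(H)=\sqrt{c_\lambda}\,R^{3/2},\qquad W(H)\le\sqrt{\delta/c_\lambda}\,N.
\]
The upper bound is~\eqref{eq:ub}. If $\delta$ is small in terms of $\beta$, $c_\lambda$ and $\varepsilon$, then~\eqref{eq:lb} gives the lower bound for $R\ge c_\lambda^{-1/3}$. The range $0\le R<c_\lambda^{-1/3}$ follows by monotonicity in $R$, after adjusting the prefactors. \qed

\begin{remark}
The order of the maximal height for $\lambda=c_\lambda/N$, found in~\cite[Theorem~1.4]{GG}, follows as it does there. Let $H=aN^{1/3}(\log N)^{2/3}$. For large $a$, a union bound using~\eqref{eq:ub} shows that $\max_x\hgt_x^+\le H$ with probability tending to one. For small $a$, the floor carries $N^{1/3-o(1)}$ disjoint blocks as in Section~\ref{sec:lb}. In each of them $\Arch'$ has probability at least $N^{-1/4}$, whatever the spins outside it. So $\max_x\hgt_x^->H$ with probability tending to one.
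\end{remark}

\section{Proof of the zero-field Gaussian lower bound}\label{sec:gauss}

It remains to prove Proposition~\ref{prop:gauss-lb}. All measures in this section are at zero field. The constant $K_0\ge4$ will be taken large, and the constants $c,C$ below do not depend on it. The hypothesis gives $\ell\ge K_0^4$, $4h\le\ell$ and $h^2/\ell\ge1$.

Let $T=\llb-\ell,\ell\rrb\times\llb-n,n\rrb$, where $n$ is sufficiently large in terms of $\ell$. For integers $i,j$, consider the boundary condition that is minus below $T$, on the west side at heights less than $i$, and on the east side at heights less than $j$, and is plus elsewhere. Write $\mu^{i,j}$ and $Z^{i,j}$ for its measure and partition function. Its interface joins
\[
a_i=(-\ell-\tfrac12,\,i-\tfrac12)\qquad\text{to}\qquad b_j=(\ell+\tfrac12,\,j-\tfrac12).
\]
Abbreviate $a=a_0$ and $b=b_{4h}$. Let $E$ be the event that $\llb-\ell,0\rrb\times\llb0,h-1\rrb$ has a top-bottom minus crossing. We show that $E$ is likely under $\mu^{0,4h}$, and then transfer this to $\mu^{0,0}$. The first two steps are standard random-line computations, in the manner of~\cite{PV99,LMST}.

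\medskip\noindent\textbf{Step 1: $G_{T^*}(a,b)\ge c\,G(a,b)$.}
Let $\Delta$ be the dual strip $\{|z_1|\le\ell+\frac12\}$. As $G_{T^*}\uparrow G_\Delta$ when $n\to\infty$, it suffices to bound $G_\Delta(a,b)$. Put $u=a+(r,0)$ and $v=b-(r,0)$, for a large constant integer $r\le\ell/2$. A contour from $u$ to $v$ either lies in $\Delta$ or visits one of its two boundary columns. Summing over $z$ in these columns, we get from~\eqref{eq:rl} that
\[
G(u,v)\le G_\Delta(u,v)+\sum_zG(u,z)G(z,v).
\]
The slope of $v-u$ is at most one. For $z$ in the west column, the angle between $z-u$ and $v-u$ is therefore at least $\pi/4$. Projecting on the direction of $v-u$ gives $|z-v|\ge|u-v|-|z-u|/\sqrt2$. So by~\eqref{eq:detour}, the term indexed by $z$ is at most $Ce^{-c|z-u|}G(u,v)$. The east column is symmetric, and the whole sum is at most $Ce^{-cr}G(u,v)\le\frac12G(u,v)$ for a suitable $r=r(\beta)$. By the GKS inequalities and~\eqref{eq:oz},
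\[
G_\Delta(a,b)\ge(\tanh\beta^*)^{2r}\,G_\Delta(u,v)\ge c\,G(u,v)\ge c\,G(a,b).
\]

\medskip\noindent\textbf{Step 2: $\mu^{0,4h}(E)\ge\frac12$.}
Suppose that $\sI$ avoids all dual vertices $z=(-\frac12,y)$ with $y<h-\frac12$. Follow $\sI$ from $a$ until it first reaches the line $\{-\frac12\}\times\mathbb R$. The minus path bordering this piece has abscissae at most $0$ and climbs from height at most $0$ to height at least $h-1$. Since the west boundary is plus at nonnegative heights, $E$ occurs.

Each such $z$ lies at a vertical distance $d\ge h$ below the segment $[a,b]$, and so at distance at least $d/\sqrt2$ from the line through $a$ and $b$. Hence
\[
|z-a|+|z-b|-|a-b|\ge\sqrt{|a-b|^2+2d^2}-|a-b|\ge c\min\{d^2/\ell,d\}\ge c\,dh/\ell.
\]
Also $|z-a|,|z-b|\ge\ell$. By~\eqref{eq:rl}, \eqref{eq:duality}, Step~1 and~\eqref{eq:detour},
\[
\mu^{0,4h}(E^c)\le C\sum_z\frac{G(a,z)G(z,b)}{G(a,b)}\le\frac C{\sqrt\ell}\sum_{d\ge h}e^{-cdh/\ell}\le\frac{C\sqrt\ell}h\le\frac C{K_0}\le\frac12.
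\]

\medskip\noindent\textbf{Step 3: reflection.}
For a configuration $\xi$ on the central column of $T$, let $\psi_i(\xi)$ be the total Boltzmann weight of its extensions to the left half $\llb-\ell,0\rrb\times\llb-n,n\rrb$, when the west boundary changes sign at $a_i$. In this weight the edges to the right of the central column are omitted, and the vertical edges on it count with half their energy. Let $\psi_0^E\le\psi_0$ be the same sum restricted to $E$, an event that depends only on the left half. With $\langle\cdot,\cdot\rangle$ the standard inner product of functions of $\xi$, left-right symmetry of the interaction gives
\[
Z^{i,j}=\langle\psi_i,\psi_j\rangle,\qquad Z^{0,j}\mu^{0,j}(E)=\langle\psi_0^E,\psi_j\rangle.
\]
By the Cauchy--Schwarz inequality and $0\le\psi_0^E\le\psi_0$, we have $\langle\psi^E_0,\psi_{4h}\rangle^2\le\langle\psi^E_0,\psi_0\rangle\langle\psi_{4h},\psi_{4h}\rangle$. Combining this with Steps~1 and~2, \eqref{eq:duality}, the bound $G_{T^*}\le G$ and~\eqref{eq:oz}, we obtain
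\[
\mu^{0,0}(E)\ge\mu^{0,4h}(E)^2\,\frac{(Z^{0,4h})^2}{Z^{0,0}Z^{4h,4h}}\ge c\,\frac{G(a,b)^2}{G(a_0,b_0)^2}\ge c\,e^{-2[\tau(2\ell+1,4h)-\tau(2\ell+1,0)]}.
\]
The function $y\mapsto\tau(1,y)$ is smooth and even, so the bracket is at most $Ch^2/\ell$. Thus $\mu^{0,0}(E)\ge e^{-C_2h^2/\ell}$ for some $C_2=C_2(\beta)$.

\medskip\noindent\textbf{Step 4: adding the floor and the ceiling.}
Let $P=\llb-\ell,\ell\rrb\times\llb0,n\rrb$. Conditioning $T\setminus P$ to be minus turns $\mu^{0,0}$ into $\nu_P$, so $\nu_P(\Up_h)\ge\mu^{0,0}(E)$. Let $Q$ consist of the lowest $D_0h$ rows of $P$, where $D_0\le K_0$. Apply~\eqref{eq:telescope} with $X=\partial_\south P$ and $S=P\setminus Q$, and then~\eqref{eq:gauss-ub}. This yields
\[
\nu_Q(\Up_h)\ge\nu_P(\Up_h)-\nu_P(\Up_{D_0h})\ge e^{-C_2h^2/\ell}-Ce^{-cD_0^2h^2/\ell}\ge\tfrac12e^{-C_2h^2/\ell},
\]
if we choose first $D_0$ and then $K_0$ large in terms of $\beta$. By monotonicity, the bound extends to every wider or taller rectangle. This proves Proposition~\ref{prop:gauss-lb}. \qed

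\end{document}
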